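\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Xt}{\widetilde{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Order}{O}

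\title[Special Legendrian Fermat curves]
{Special Legendrian embeddings of the Fermat curves of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $k\ge4$ the Fermat curve of degree $k$ has a conformal special Legendrian embedding into $\bbS^5$, with area between $2\pi k$ and $6\pi k$. Heller, Ouyang and Pedit proved existence for sufficiently large $k$ and predicted that this restriction is unnecessary. We confirm their prediction by following a continuum of solutions of the Tzitz\'eica equation until the monodromy becomes abelian.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we prove that the Fermat curve
\[
X_k=\{x_1^k+x_2^k+x_3^k=0\}\subset\bbC\bbP^2
\]
has a conformal special Legendrian embedding into $\bbS^5$ for every degree $k\ge4$ (Theorem~\ref{thm:main}). The degrees $k\le3$ are classical. The cones over these surfaces are special Lagrangian in $\bbC^3$, hence area minimizing~\cite{HL}, and have isolated singularities with links of genus $\frac12(k-1)(k-2)=3,6,10,\dots$. The embeddings respect the symmetries of $X_k$, and their areas lie between $2\pi k$ and $6\pi k$.

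By symmetry, the Gauss equation of such a surface reduces to a Tzitz\'eica equation on an equilateral triangle. We obtain a connected set of solutions along which the area of the triangle runs from $0$ to $3\pi/k$ (Proposition~\ref{prop:continuum}). A relation between two complex reflections (Lemma~\ref{lem:conic}) reduces the monodromy problem to one real equation: the images of two adjacent vertices must be orthogonal. The main estimate (Lemma~\ref{lem:area}) shows that the area cannot reach $3\pi/k$ before this equation is satisfied. No small parameter is involved. The same area bound gives a maximum principle on the triangle, from which embeddedness follows (Proposition~\ref{prop:embedded}).

Special Legendrian spheres in $\bbS^5$ are totally geodesic, while tori are plentiful~\cite{Ha,CM}. The first smooth closed examples of higher genus were found by Haskins and Kapouleas~\cite{HK} by gluing. Their surfaces have odd genus or genus four, and were not shown to be embedded.

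Earlier, Wang~\cite{Wa} had proposed to construct surfaces of genus $\frac12(k-1)(k-2)$ by reflecting the solution of a Lagrangian Plateau problem. That method does not exclude singular points. The triangular symmetry, and the Tzitz\'eica equation with logarithmic singularities which we solve here, already appear in his paper.

The first embedded examples of genus greater than one are due to Heller, Ouyang and Pedit~\cite{HOP}. Using loop group methods and the implicit function theorem at $1/k=0$, they proved that $X_k$ has a conformal special Legendrian embedding for all $k\ge k_0$, where $k_0$ is an unspecified constant. On the basis of numerical experiments and an analogy with Lawson's surfaces, they stated the expectation that $k_0=3$. Theorem~\ref{thm:main} confirms this. Its proof is independent of~\cite{HOP}.

Several of our tools come from other settings. The compactness argument combines the estimate of Brezis and Merle~\cite{BM} with a quadratic identity for concentrated masses of the kind used by Ohtsuka and Suzuki~\cite{OS}; see~\cite{JY} for blow-up analysis of the Tzitz\'eica equation. Intermediate value arguments were used to close minimal surfaces in $\bbS^3$ by Karcher, Pinkall and Sterling~\cite{KPS}. Our proof of embeddedness is modelled on that of Lawson~\cite{La}, in which a fundamental piece is confined to a cell and shown to be a graph by the argument of Rad\'o~\cite{Ra}.

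\section{The Tzitz\'eica equation on the hexagonal torus}

\subsection{Preliminaries}

Fix an integer $k\ge4$ and put
\[
\delta=1-\frac3k,\qquad \varphi=\frac{\pi}{2k},\qquad \varepsilon=e^{-i\pi/k}.
\]
The Hermitian product $\langle\cdot,\cdot\rangle$ on $\bbC^3$ is linear in its first argument. An immersion $f$ of an oriented surface into $\bbS^5\subset\bbC^3$ is \emph{Legendrian} if the matrix $(f,e_1,e_2)$ is unitary for every oriented orthonormal tangent frame $e_1,e_2$. The determinant of this matrix is the \emph{phase}, and $f$ is \emph{special Legendrian} if the phase is $1$. A Legendrian immersion of constant phase becomes special after multiplication by a unimodular constant.

Let $w=\xi+i\eta$ be the coordinate on $\bbC$, and let $T$ be the closed triangle with vertices
\[
V_1=0,\qquad V_2=1,\qquad V_3=e^{i\pi/3}.
\]
Let $M=\frac12$, let $O$ be the center of $T$, and let $S$ be the triangle $V_1MO$. The reflections in the sides of $S$ generate the symmetry group $W$ of the lattice $\Lambda=\bbZ+\bbZ e^{i\pi/3}$. The torus $\bbT=\bbC/\Lambda$ consists of two copies of $T$, and $0$ is its only point fixed by $W$. Let $\calB$ be the Banach space of continuous $W$-invariant real functions on $\bbT$.

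Let $G$ be the Green function of $\bbT$, so that $\Delta G=2\pi/\abs{\bbT}$ away from $0$ and $G+\log\abs{w}$ is smooth near $0$. It is $W$-invariant, and we choose the additive constant so that $G\ge0$. For $v\in\calB$ and $a\in[0,3/k]$ define
\begin{gather*}
U=\delta G+v,\qquad
\rho_+=\frac{e^{2U}}{\int_\bbT e^{2U}},\qquad
\rho_-=\frac{e^{-4U}}{\int_\bbT e^{-4U}},\\
\Phi(a,v)=G*\bigl(a\rho_+-(a+\delta)\rho_-\bigr).
\end{gather*}
Fix $\kappa\in(1,1/\delta)$. The maps $v\mapsto\rho_\pm\in L^\kappa(\bbT)$ are continuous and bounded on bounded sets. Convolution with $G$ takes $L^\kappa$ to $W^{2,\kappa}$, which embeds compactly in $C^0$. Hence $\Phi:[0,3/k]\times\calB\to\calB$ is continuous and compact.

\begin{definition}
A \emph{solution} is a pair $(a,v)\in[0,3/k]\times\calB$ with $v=\Phi(a,v)$. To a solution we attach the functions
\[
p=\sqrt{2\pi a\rho_+},\qquad q=\sqrt{\pi(a+\delta)\rho_-}.
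\]
\end{definition}

For a solution, $p$ is a constant multiple of $e^U$ and $q$ is a positive constant multiple of $e^{-2U}$. Away from $0$ the function $U$ satisfies the Tzitz\'eica equation
\begin{equation}\label{eq:tz}
\Delta U+p^2-2q^2=0,
\end{equation}
so it is real analytic there. Note also that $\int_Tp^2=\pi a$.

\subsection{An a priori bound}

\begin{lemma}\label{lem:bound}
The set of all $v\in\calB$ such that $v=s\Phi(a,v)$ for some $s\in[0,1]$ and $a\in[0,3/k]$ is bounded.
\end{lemma}

\begin{proof}
For such a triple $(s,a,v)$ put
\[
\mu^+=sa\rho_+,\qquad \mu^-=s(a+\delta)\rho_-,\qquad \nu=\mu^+-\mu^-.
\]
Then $v=G*\nu$, and the masses of $\mu^+$ and $\mu^-$ are at most $1-\delta$ and $1$ respectively. Away from $0$ we have $\nabla(\frac12\mu^++\frac14\mu^-)=\nu\nabla U$. We integrate this against a smooth vector field $Y$ with $Y(0)=0$. Since $\nabla G$ is odd, the result is
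\begin{equation}\label{eq:poho}
\begin{split}
-\int\bigl(\tfrac12\mu^++\tfrac14\mu^-\bigr)\Div Y
&=\delta\int\nu\,Y\cdot\nabla G\\
&\quad+\frac12\iint H(w,w')\,\nu(w)\nu(w'),
\end{split}
\end{equation}
where $H(w,w')=(Y(w)-Y(w'))\cdot\nabla G(w-w')$. The integration by parts and the use of Fubini's theorem are justified because near $0$ we have $Y=\Order(\abs w)$, $\mu^\pm=\Order(\abs w^{-2\delta})$ and $\abs{\nabla G}*\abs\nu=\Order(\abs w^{-1})$.

Now take a sequence of triples $(s_j,a_j,v_j)$. After passing to a subsequence, the measures $\mu_j^\pm$ converge weakly to $W$-invariant measures $\mu_\infty^\pm$. We claim that these have no atoms. Fix $w_0\in\bbT$ and put
\[
\alpha=\mu^+_\infty(\{w_0\}),\qquad \beta=\mu^-_\infty(\{w_0\}).
\]
Let $\delta_0=\delta$ if $w_0=0$, and $\delta_0=0$ otherwise.

For small $r$ apply~\eqref{eq:poho} to $Y=\chi(\abs{w-w_0}/r)(w-w_0)$, where $\chi$ is a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The functions $\Div Y$, $Y\cdot\nabla G$ and $H$ are bounded independently of $r$. Let $B=\{\abs{w-w_0}<r\}$ and $Z=\{\abs{w-w_0}>\sqrt r\}$. Then:
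\begin{itemize}
\item $\Div Y=2$ and $\delta\,Y\cdot\nabla G=-\delta_0+\Order(r)$ on $B$, and both vanish on $Z$;
\item $H=-1+\Order(r)$ on $B\times B$, $H=\Order(\sqrt r)$ on $B\times Z$ and $Z\times B$, and $H=0$ on $Z\times Z$.
\end{itemize}
Let $j\to\infty$ and then $r\to0$. The $\mu_j^\pm$-masses of the annulus between $B$ and $Z$ tend to zero, and we obtain
\begin{equation}\label{eq:mass}
\alpha+\tfrac12\beta=\delta_0d+\tfrac12d^2,\qquad d=\alpha-\beta.
\end{equation}
If $d>0$, the left side is at least $d$, so $\alpha\ge d\ge2(1-\delta_0)$. This contradicts $\alpha\le1-\delta$. If $d<0$, the left side is at least $\abs d/2$, so $\beta\ge\abs d\ge1+2\delta_0$. For $w_0=0$ this contradicts $\beta\le1$. For $w_0\ne0$ it contradicts $\beta\le\frac12$, which holds because the $W$-orbit of $w_0$ has at least two points. Hence $d=0$, and~\eqref{eq:mass} gives $\alpha=\beta=0$. This proves the claim.

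Given $\lambda>0$, there is therefore an $r>0$ such that for large $j$ every disk of radius $2r$ has $\abs{\nu_j}$-mass at most $1/\lambda$. If $D$ is such a disk, then on the concentric disk of radius $r$
\[
\lambda\abs{v_j(w)}\le\mathrm{const}+\int_DG(w-w')\,\lambda\abs{\nu_j(w')}\,dw'.
\]
Since $e^G$ is integrable, Jensen's inequality shows that $\int_\bbT e^{\lambda\abs{v_j}}$ is bounded. As $\lambda$ is arbitrary, H\"older's inequality shows that $e^{2U_j}$ and $e^{-4U_j}$ are bounded in $L^\kappa$. Their integrals are bounded away from zero, by Jensen's inequality and the boundedness of $\int_\bbT U_j$. Thus $\nu_j$ is bounded in $L^\kappa$, and $v_j=G*\nu_j$ is bounded in $\calB$. Every sequence has a bounded subsequence, which proves the lemma.
\end{proof}

\subsection{A continuum of solutions}

We use the continuation theorem of Leray and Schauder~\cite{LS} in the following form. Let $\Phi:[a_0,a_1]\times\calB\to\calB$ be continuous and compact. Suppose that all fixed points of all the maps $\Phi(a,\cdot)$ lie in an open ball on which $\mathrm{id}-\Phi(a_0,\cdot)$ has non-zero degree. Then some connected set of pairs $(a,v)$ with $v=\Phi(a,v)$ meets both $\{a=a_0\}$ and $\{a=a_1\}$.

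\begin{proposition}\label{prop:continuum}
There is a connected set $\calC$ of solutions which contains a solution with $a=0$ and a solution with $a=3/k$.
\end{proposition}

\begin{proof}
Take an open ball about the origin which contains the set in Lemma~\ref{lem:bound}. The homotopy $\mathrm{id}-s\Phi(0,\cdot)$ shows that the degree on this ball is $1$.
\end{proof}

The solutions with $a=0$ describe a spherical triangle, which gives the following bound.

\begin{lemma}\label{lem:start}
For a solution with $a=0$ we have $\int_0^{1/2}q(\xi)\,d\xi<\pi/2$.
\end{lemma}

\begin{proof}
Here $p=0$, so by~\eqref{eq:tz} the metric $4q^2\abs{dw}^2$ has curvature $1$. Near $0$, the function $q$ is $\abs w^{2\delta}$ times a positive continuous function. The metric therefore descends to the double of $S$, with cone angles $\pi-2\pi/k$, $\pi$ and $2\pi/3$ at $V_1$, $M$ and $O$.

A conformal metric of curvature $1$ on the Riemann sphere with three prescribed cone points and prescribed angles, none a multiple of $2\pi$, is unique~\cite{Er}. Since $k>3$, there is a convex spherical triangle with angles $\pi/2-\pi/k$, $\pi/2$ and $\pi/3$, and its double has the cone angles above. So $(S,4q^2\abs{dw}^2)$ is this triangle, and its side $V_1M$ is shorter than $\pi$.
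\end{proof}

\section{Equivariant Legendrian immersions}

\subsection{The tiling of the Fermat curve}

The map $[x_1:x_2:x_3]\mapsto[x_1^k:x_2^k:x_3^k]$ is a Galois covering of a projective line by $X_k$. Its group is $\bbZ_k^2$, and it has ramification index $k$ over three points. We identify the line with the double of $T$, so that these points are $V_1,V_2,V_3$. Then $X_k$ is tiled by $2k^2$ copies of $T$.

The universal cover $\Xt$ of $X_k$ is the hyperbolic plane, tiled by equilateral geodesic triangles with angles $\pi/k$. We identify one tile with $T$. Let $\widehat\Gamma$ be the group generated by the reflections of $\Xt$ in the sides of $S$. It contains the rotations $r_j$ through $2\pi/k$ about $V_j$, and these generate the deck group $\Gamma$ of $\Xt$ over the double of $T$. This is the $(k,k,k)$ triangle group, whose abelianization is $\bbZ_k^2$. Hence
\begin{equation}\label{eq:fermat}
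X_k=\Xt/[\Gamma,\Gamma].
\end{equation}

\subsection{The immersion attached to a solution}

\begin{proposition}\label{prop:immersion}
A solution with $a>0$ determines a conformal Legendrian immersion $f:\Xt\to\bbS^5$ of constant phase with the following properties.
\begin{enumerate}
\item The induced metric $g$ equals $p^2\abs{dw}^2$ on $T$. Its curvature is at most $1$, and $\Delta_gf=-2f$.
\item There is a homomorphism $\sigma\mapsto\hat\sigma$ from $\widehat\Gamma$ to the group of unitary and antiunitary maps of $\bbC^3$ such that $f\circ\sigma=\hat\sigma f$.
\item The map $\hat\sigma$ is unitary if $\sigma$ is the reflection in a median of $T$, and antiunitary if $\sigma$ is the reflection in a side of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Continuing $w$ by reflection gives charts on $\Xt$ minus the vertices. The transition maps are elements of $W$ whose linear parts are cube roots of unity. So, with $t$ denoting the constant $p^2q$, the metric $g=p^2\abs{dw}^2$ and the symmetric cubic form $C=t\Im(dw^3)$ are well defined away from the vertices.

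At $V_1$ a holomorphic coordinate is $\zeta=w^{3/k}$, and $dw^3=(k/3)^3\zeta^{k-3}d\zeta^3$. By the choice of $\delta$ we have $g=e^{2u}\abs{d\zeta}^2$ with $u$ continuous at $\zeta=0$. For $\zeta\neq0$, equation~\eqref{eq:tz} reads
\[
\Delta u+e^{2u}-2t^2(k/3)^6\abs\zeta^{2k-6}e^{-4u}=0.
\]
As $u$ is bounded, the singularity is removable and $u$ is smooth. The same holds at every vertex. Thus $g$ is a smooth metric and $C$ is a smooth trace-free cubic form on $\Xt$.

On the Hermitian bundle $\bbC\otimes(\bbR\mathbf 1\oplus T\Xt)$ define a connection by
\[
D_Y\mathbf 1=Y,\qquad D_YZ=\nabla_YZ+i\,C(Y,Z,\cdot)^\sharp-g(Y,Z)\mathbf 1 .
\]
In the frame $\mathbf 1$, $\partial_\xi/p$, $\partial_\eta/p$ its matrix is
\begin{equation}\label{eq:omega}
\Omega=\begin{pmatrix}
0&-p\,d\xi&-p\,d\eta\\
p\,d\xi&iq\,d\eta&-\omega+iq\,d\xi\\
p\,d\eta&\omega+iq\,d\xi&-iq\,d\eta
\end{pmatrix},
\end{equation}
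where $\omega=U_\xi\,d\eta-U_\eta\,d\xi$. This matrix is skew-Hermitian and trace-free. The equation $d\Omega+\Omega\wedge\Omega=0$ follows from $dp=p\,dU$, $dq=-2q\,dU$ and~\eqref{eq:tz}. By continuity $D$ is flat on all of $\Xt$.

Trivialize the bundle by a parallel unitary frame, and let $f$ be the image of $\mathbf 1$. Then $f$ is a Legendrian immersion of constant phase which induces $g$. Taking the trace in the definition of $D$ gives $\Delta_gf=-2f$, and by~\eqref{eq:tz} the curvature is $1-2q^2/p^2$. This proves (i).

The group $\widehat\Gamma$ preserves $g$. Reflections in medians of $T$ preserve $C$, and reflections in sides of $T$ change its sign. If $\sigma^*C=C$, the linear extension of $\mathrm{id}\oplus d\sigma$ preserves $D$. If $\sigma^*C=-C$, the antilinear extension does. In the trivialization this extension is a constant map $\hat\sigma$, which proves (ii) and (iii).
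\end{proof}

\subsection{Monodromy}\label{sec:monodromy}

For any solution, including those with $a=0$, restrict $p$ and $q$ to the segment $V_1M=[0,\frac12]$. Define a path $(\gamma,\tau,N)$ in $\mathrm{SO}(3)$ by
\begin{equation}\label{eq:frenet}
\gamma'=p\tau,\qquad \tau'=-p\gamma+qN,\qquad N'=-q\tau,
\end{equation}
with the identity matrix as initial value. The components of these vectors are numbered $0,1,2$, and we write
\[
n=\tau(\tfrac12)=(x,y,z).
\]
Since $e^{\delta G}=\Order(\xi^{-\delta})$, the coefficients $p,q\in L^1(0,\frac12)$ depend continuously on $(a,v)$. Hence so does the path, in the uniform norm.

Suppose $a>0$. Along $V_1M$ put $e_1=f_\xi/p$ and $e_2=f_\eta/p$; this frame extends continuously to $V_1$. We have $U_\eta=0$ on $V_1M$, so by~\eqref{eq:omega} the unitary frame $(f,e_1,ie_2)$ satisfies~\eqref{eq:frenet}. Take its value at $V_1$ as the standard basis of $\bbC^3$. Then
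\begin{equation}\label{eq:edge}
(f,e_1,ie_2)=(\gamma,\tau,N)\quad\text{on $V_1M$}.
\end{equation}
For a unit vector $b$, let $R_b(Z)=Z-2\langle Z,b\rangle b$. Put
\[
m=(0,-\sin\varphi,-i\cos\varphi).
\]

\begin{lemma}\label{lem:conic}
Suppose $a>0$. The reflections in the medians through $M$ and through $V_1$ act on $\bbC^3$ as $R_n$ and $R_m$ respectively, and
\begin{equation}\label{eq:conic}
\bigl(y^2-\tfrac14\bigr)\cos2\varphi=\bigl(\tfrac12-x^2\bigr)\cos^2\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection in a median. At any point of the median, the unitary map $\hat\sigma$ fixes $f$ and the tangent to the median, and it negates the unit conormal $b$. So $\hat\sigma=R_b$. The conormal of the first median at $M$ is $e_1=n$. The second median makes the angle $\varphi$ with $V_1M$ in the metric $g$, so its conormal at $V_1$ is $-\sin\varphi\,e_1+\cos\varphi\,e_2=m$.

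It follows that the conormals of the two medians at $O$ are unimodular multiples of $n$ and $m$. The medians meet there at the angle $\pi/3$, and the Hermitian product is real on the tangent plane. Hence
\[
\tfrac14=\abs{\langle n,m\rangle}^2=y^2\sin^2\varphi+z^2\cos^2\varphi.
\]
Substituting $z^2=1-x^2-y^2$ gives~\eqref{eq:conic}.
\end{proof}

\subsection{A maximum principle}

We use the following form of the Faber--Krahn inequality~\cite[\S3]{BdC}. If a smooth Riemannian disk has curvature at most $1$ and area less than $2\pi$, then its first Dirichlet eigenvalue is at least that of the cap of the same area in the unit sphere. In particular this eigenvalue exceeds $2$.

\begin{lemma}\label{lem:max}
Suppose $a>0$, and let $h$ be the composition of $f|_T$ with a real linear function on $\bbC^3$. Then
\begin{enumerate}
\item Every component of $\{h\ne0\}$ meets $\partial T$.
\item If $h\ge0$ on $\partial T$, then $h\ge\min_{\partial T}h$ on $T$. If in addition $h\not\equiv0$, then $h>0$ in the interior of $T$.
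\end{enumerate}
\end{lemma}

\begin{proof}
The area of $T$ is $\pi a\le3\pi/4$, so $T$ lies in the interior of a smooth disk in $\Xt$ of area less than $2\pi$. The first Dirichlet eigenfunction $\psi>0$ of this disk satisfies $\Delta_g\psi+2\psi<0$ on $T$. Since $\Delta_gh+2h=0$, the quotient $h/\psi$ has no positive local maximum and no negative local minimum in the interior of $T$. This proves (i). In case (ii) it follows that $h\ge0$ on $T$. Then $h$ is superharmonic, and the minimum principle applies.
\end{proof}

\section{The closing condition}

We will see in Section~\ref{sec:abelian} that $f$ descends to $X_k$ if $n=(-\frac1{\sqrt2},\frac12,\frac12)$. In this section we find such a solution in $\calC$.

\subsection{The boundary arc}

\begin{definition}
A solution is \emph{admissible} if $\tau_1\ge0$ on $[0,\frac12]$ and $x^2\le\frac12$.
\end{definition}

\begin{lemma}\label{lem:arc}
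An admissible solution with $a>0$ has the following properties.
\begin{enumerate}
\item $\tau_1\ge y\ge\frac12$ on $[0,\frac12]$, and $\int_0^{1/2}p\,d\xi\le\pi/3$.
\item On $(0,\frac12]$ we have $\gamma_0,\gamma_1,\gamma_2>0$ and $\tau_0<0<\tau_2$.
\item The quotient $\tau_0/\tau_1$ is strictly decreasing, and $\tau_2/\tau_1$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\gamma_1'=p\tau_1$ and $N_1'=-q\tau_1$ we get $\gamma_1\ge0\ge N_1$. Hence $\tau_1'=-p\gamma_1+qN_1\le0$, so $\tau_1\ge y\ge0$. By~\eqref{eq:conic}, $y\ge\frac12$. In particular $\gamma_1>0>N_1$ on $(0,\frac12]$. Next,
\begin{align*}
\Bigl(\arctan\frac{\gamma_1}{\tau_1}\Bigr)'
&=p-\frac{q\gamma_1N_1}{\gamma_1^2+\tau_1^2}\ge p,\\
\Bigl(\arctan\frac{-N_1}{\tau_1}\Bigr)'
&=q-\frac{p\gamma_1N_1}{N_1^2+\tau_1^2}\ge q.
\end{align*}
Both angles start at $0$. They are at most $\pi/3$, because $\gamma_1^2+\tau_1^2+N_1^2=1$ and $\tau_1\ge\frac12$. So the integrals of $p$ and of $q$ over $[0,\frac12]$ are at most $\pi/3$. This proves (i).

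These integrals are the lengths of the spherical curves $\gamma$ and $N$, so $\gamma_0\ge\frac12$ and $N_2\ge\frac12$. The orthogonality of the rows of $(\gamma,\tau,N)$ lets us rewrite $\gamma_2'=p\tau_2$ and $N_0'=-q\tau_0$ as
\[
\gamma_2'+\frac{p\gamma_1}{\tau_1}\gamma_2=-\frac{pN_1N_2}{\tau_1},
\qquad
N_0'-\frac{qN_1}{\tau_1}N_0=\frac{q\gamma_0\gamma_1}{\tau_1}.
\]
The coefficients are integrable, the right sides are positive, and the initial values are zero. Hence $\gamma_2>0$ and $N_0>0$ on $(0,\frac12]$. Finally, the identity $\tau\times\tau'=pN+q\gamma$ gives
\[
\Bigl(\frac{\tau_0}{\tau_1}\Bigr)'=-\frac{pN_2+q\gamma_2}{\tau_1^2}<0,
\qquad
\Bigl(\frac{\tau_2}{\tau_1}\Bigr)'=\frac{pN_0+q\gamma_0}{\tau_1^2}>0.
\]
This proves (iii). Both quotients vanish at $0$, so the rest of (ii) follows.
\end{proof}

\subsection{The area estimate}

We bound the area of $T$ by computing the flux of a linear function which is invariant under the symmetries of $T$.

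\begin{lemma}\label{lem:area}
Every admissible solution satisfies $a\le\sqrt3\tan\varphi<3/k$.
\end{lemma}

\begin{proof}
The second inequality holds because $\tan\varphi/\varphi$ is strictly increasing and $\varphi<\pi/6$. For the first we may assume $a>0$. The complex linear function
\[
\ell(Z)=\cos\varphi\,(yZ_0-xZ_1)+i\sin\varphi\,(zZ_0-xZ_2)
\]
vanishes on $n$ and on $m$, so it is invariant under $R_n$ and $R_m$. By Lemma~\ref{lem:conic}, the function $h=\Re\ell(f)$ is invariant under the six symmetries of $T$. The six images of $V_1M$ make up $\partial T$.

On $V_1M$ we have $h=\cos\varphi\,(y\gamma_0-x\gamma_1)$ by~\eqref{eq:edge}. By Lemma~\ref{lem:arc},
\[
h'=p\,y\,\tau_1\cos\varphi\,\Bigl(\frac{\tau_0}{\tau_1}-\frac xy\Bigr)\ge0 .
\]
So $h\ge h(V_1)=y\cos\varphi\ge\frac12\cos\varphi$ on $\partial T$. By Lemma~\ref{lem:max}(ii) the same bound holds on $T$.

The inward unit conormal along $V_1M$ is $e_2=-iN$. The derivative of $h$ in this direction is
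\[
\Im\ell(N)=\sin\varphi\,(zN_0-xN_2)\le\sin\varphi\sqrt{1-y^2}\le\tfrac{\sqrt3}2\sin\varphi .
\]
By Lemma~\ref{lem:arc}(i), the length of $\partial T$ is at most $2\pi$. Since $\Delta_gh=-2h$, the divergence theorem gives
\[
\pi a\cos\varphi\le2\int_Th\,dA_g=-\int_T\Delta_gh\,dA_g\le\sqrt3\,\pi\sin\varphi .\qedhere
\]
\end{proof}

\subsection{Solving the closing condition}

\begin{proposition}\label{prop:closing}
There is an admissible solution with $a>0$ and $n=(-\frac1{\sqrt2},\frac12,\frac12)$.
\end{proposition}

\begin{proof}
Let $\calC$ be as in Proposition~\ref{prop:continuum}, and let $\calC'\subset\calC$ be the closed subset of admissible solutions. If $a=0$, then $p=0$, so $x=0$ and $\tau_1(\xi)=\cos\int_0^\xi q$. This is positive on $[0,\frac12]$ by Lemma~\ref{lem:start}. Hence $\calC'$ is not empty. By Lemma~\ref{lem:area}, $\calC'\ne\calC$. Since $\calC$ is connected, $\calC'$ is not open in $\calC$.

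At every point of $\calC'$ we have $\tau_1>0$ on $[0,\frac12]$, by the preceding paragraph if $a=0$ and by Lemma~\ref{lem:arc}(i) if $a>0$. This is an open condition. Therefore some point of $\calC'$ has $x^2=\frac12$. At this point $a>0$, and~\eqref{eq:conic} gives $y^2=z^2=\frac14$. By Lemma~\ref{lem:arc}, $x<0$ and $y,z>0$.
\end{proof}

\section{Embedded Fermat curves}

From now on $f$ is the immersion attached to a solution as in Proposition~\ref{prop:closing}.

\subsection{Abelian monodromy}\label{sec:abelian}

Put $E_j=f(V_j)$. By Lemma~\ref{lem:conic} we have $E_2=R_nE_1$ and $E_3=R_mE_2$, which gives
\begin{equation}\label{eq:basis}
E_1=(1,0,0),\quad E_2=\tfrac1{\sqrt2}(0,1,1),\quad
\varepsilon E_3=\tfrac1{\sqrt2}(0,1,-1).
\end{equation}
Thus $E_1,E_2,E_3$ is a unitary basis. We write $f=f_1E_1+f_2E_2+f_3E_3$, and matrices now refer to this basis. The symmetries of $T$ act by unitary maps which permute the $E_j$, that is, by the permutation matrices. Define
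\[
\mathcal D=\{\diag(\zeta_1,\zeta_2,\zeta_3)\mid\zeta_j^k=1,\ \zeta_1\zeta_2\zeta_3=1\}.
\]

\begin{lemma}\label{lem:descend}
The immersion $f$ descends to $X_k$, and $\sigma\mapsto\hat\sigma$ induces an isomorphism from the Galois group $\Gamma/[\Gamma,\Gamma]$ onto $\mathcal D$.
\end{lemma}

\begin{proof}
The rotation $r_1$ is a product of reflections in two sides of $T$, so $\hat r_1$ is unitary. It fixes $E_1$ and rotates the frame $e_1,e_2$ at $V_1$ through $2\pi/k$. By~\eqref{eq:edge} and~\eqref{eq:basis}, the vectors $E_2$ and $E_3$ are multiples of $e_1+ie_2$ and $e_1-ie_2$ there. So $\hat r_1=\diag(1,\varepsilon^2,\varepsilon^{-2})$.

The maps $\hat r_2$ and $\hat r_3$ are the conjugates of $\hat r_1$ by cyclic permutation matrices. Hence the image of $\Gamma$ is the abelian group $\mathcal D$, which has order $k^2$. The lemma follows from~\eqref{eq:fermat}.
\end{proof}

\subsection{Embeddedness}

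Write $f_j=A_j+\varepsilon B_j$ with $A_j$ and $B_j$ real. Lemma~\ref{lem:max} applies to these six functions and to their real linear combinations.

\begin{lemma}\label{lem:tile}
The restriction of $f$ to $T$ has the following properties.
\begin{enumerate}
\item On the open side opposite $V_j$, the coordinate $f_j$ is a positive multiple of $\varepsilon$, and the other two coordinates are positive.
\item In the interior of $T$, all $A_j$ and $B_j$ are positive.
\item $f$ is injective on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:edge} and~\eqref{eq:basis}, on $V_1M$ we have
\[
(f_1,f_2,f_3)=\Bigl(\gamma_0,\ \frac{\gamma_1+\gamma_2}{\sqrt2},\ \varepsilon\,\frac{\gamma_1-\gamma_2}{\sqrt2}\Bigr).
\]
The quotient $\tau_2/\tau_1$ increases strictly to $z/y=1$, so $\gamma_1>\gamma_2$ on $(0,\frac12]$. Together with Lemma~\ref{lem:arc}(ii) and the permutation symmetry, this proves (i). Lemma~\ref{lem:max}(ii) then gives (ii).

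To prove (iii), consider the map
\[
\Pi=\frac{(A_1,A_2,A_3)}{A_1+A_2+A_3}
\]
from $T$ to the standard simplex $\Sigma\subset\bbR^3$. It takes the interior to the interior. Along $V_1M$ we have $A_3=0$, and by Lemma~\ref{lem:arc} the function $A_1$ decreases strictly while $A_2$ increases strictly. At $M$ we have $A_1=A_2$ by symmetry. It follows, again by symmetry, that $\Pi$ maps $\partial T$ homeomorphically onto $\partial\Sigma$.

Suppose $d\Pi$ is singular at an interior point $P$. Then there is a non-zero linear form $\lambda$ on $\bbR^3$ such that $h=\lambda(A_1,A_2,A_3)$ and $dh$ both vanish at $P$. The line $\{\lambda=0\}$ in the plane of $\Sigma$ passes through the interior point $\Pi(P)$. Hence each of the sets $\{h>0\}$ and $\{h<0\}$ meets $\partial T$ in a single non-empty arc. By Lemma~\ref{lem:max}(i), both sets are connected.

On the other hand, $h$ is real analytic near $P$ and satisfies $\Delta_gh=-2h$. Its leading Taylor term at $P$ is thus a harmonic polynomial of degree at least $2$. So there are four short segments issuing from $P$ on which the sign of $h$ alternates. Joining the two positive segments within $\{h>0\}$ produces a Jordan curve through $P$ which separates the two negative segments. This contradicts the connectedness of $\{h<0\}$.

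Hence $\Pi$ is a proper local diffeomorphism between the interiors of $T$ and $\Sigma$. It is therefore a covering map between them, and so a bijection. This proves (iii).
\end{proof}

\begin{proposition}\label{prop:embedded}
The map $f:X_k\to\bbS^5$ is injective.
\end{proposition}

\begin{proof}
The $k$ vertices over $V_j$ are mapped onto the $\mathcal D$-orbit of $E_j$, which has $k$ points. So $f$ is injective on the set of vertices, and at each vertex two coordinates of $f$ vanish.

Let $T'$ be the mirror image of $T$ in the side $V_1V_2$. This reflection acts antilinearly and fixes $E_1$, $E_2$ and $\varepsilon E_3$, so it acts by
\[
(f_1,f_2,f_3)\mapsto(\bar f_1,\bar f_2,\varepsilon^2\bar f_3).
\]
Every open edge or open tile of $X_k$ is a Galois translate of one of five cells: the three open sides of $T$, the interior of $T$, and the interior of $T'$. By Lemma~\ref{lem:tile}, no coordinate of $f$ vanishes on these cells. Away from the vertices we can therefore write
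\[
f_j=\abs{f_j}e^{-i\pi\theta_j/k},\qquad
\theta=(\theta_1,\theta_2,\theta_3)\in(\bbR/2k\bbZ)^3 .
\]
On the five cells, $\theta$ lies respectively in
\begin{gather*}
\{(1,0,0)\},\qquad\{(0,1,0)\},\qquad\{(0,0,1)\},\\
(0,1)^3,\qquad(-1,0)^2\times(1,2).
\end{gather*}
These five sets are disjoint modulo $2$, and each of them is disjoint from its translates by non-zero vectors with even entries. By Lemma~\ref{lem:descend}, the Galois group acts faithfully on $\theta$ through translations by vectors with even entries. So distinct open cells of $X_k$ have disjoint images. On each cell $f$ is injective by Lemma~\ref{lem:tile}(iii).
\end{proof}

\subsection{Constructing the embeddings}

It remains to normalize the phase and to estimate the total area.

\begin{theorem}\label{thm:main}
For every integer $k\ge4$ there is a conformal special Legendrian embedding $f:X_k\to\bbS^5$ of the Fermat curve of degree $k$. It has the following properties.
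\begin{enumerate}
\item The automorphisms of $X_k$ which permute the coordinates $x_j$ and multiply them by $k$-th roots of unity are induced by isometries of $\bbS^5$.
\item The image is invariant under $\mathcal D$ and under the permutation matrices.
\item The area satisfies
\[
2\pi k\le\Area(f)\le2\sqrt3\,\pi k^2\tan\frac{\pi}{2k}<6\pi k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:immersion}, \ref{prop:closing} and~\ref{prop:embedded} and Lemma~\ref{lem:descend}, the map $f$ is a conformal Legendrian embedding of $X_k$ of constant phase. Take $E_1,E_2,E_3$ as the standard basis, and multiply $f$ by a unimodular constant to make the phase $1$. Scalars commute with unitary maps, so (ii) follows from Section~\ref{sec:abelian}. The automorphisms in (i) preserve the tiling. They therefore lift to elements of $\widehat\Gamma$, and Proposition~\ref{prop:immersion}(ii) applies.

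There are $2k^2$ tiles, each of area $\pi a$, so the upper bound in (iii) is Lemma~\ref{lem:area}. The lower bound is an inequality of Li--Yau type (compare~\cite{MU}), which we prove directly. Put $\mu=\abs{f_1}^2$. Since $(f,e_1,e_2)$ is unitary, $\abs{\nabla f_1}^2=1-\mu$. Hence $\Delta_g\mu=2-6\mu$ and $\abs{\nabla\mu}^2\le4\mu(1-\mu)$. Where $\mu<1$ this gives
\[
\Delta_g\log(1-\mu)=\frac{6\mu-2}{1-\mu}-\frac{\abs{\nabla\mu}^2}{(1-\mu)^2}\ge-2 .
\]
The function $1-\mu$ vanishes exactly at the $k$ vertices over $V_1$. Near each of them it equals $r^2+\Order(r^3)$, where $r$ is the distance to the vertex. Integrating over the complement of small disks about these points, and letting the disks shrink, we obtain $-4\pi k\ge-2\Area(f)$.
\end{proof}

\begin{remark}
The curves $X_1$ and $X_2$ are realized by a great sphere. The curve $X_3$ is the hexagonal torus, which is realized, up to a constant phase, by
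\[
\{\abs{Z_1}=\abs{Z_2}=\abs{Z_3}=1/\sqrt3,\ Z_1Z_2Z_3>0\}
\]
(see~\cite{HL}). So every Fermat curve has a conformal special Legendrian embedding.
\end{remark}

\begin{remark}
We have not shown that the solution in Proposition~\ref{prop:closing} is unique, nor that for large $k$ our surfaces are congruent to the embedded surfaces of~\cite{HOP}. That paper also constructs a second family of immersions for large $k$, which is not treated here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BdC}
J.~L. Barbosa and M.~do Carmo, \emph{Stability of minimal surfaces and eigenvalues of the Laplacian}, Math. Z. \textbf{173} (1980), 13--28.

\bibitem{BM}
H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CM}
E.~Carberry and I.~McIntosh, \emph{Minimal Lagrangian 2-tori in $\bbC\bbP^2$ come in real families of every dimension}, J. London Math. Soc. (2) \textbf{69} (2004), 531--544.

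\bibitem{Er}
A.~Eremenko, \emph{Metrics of positive curvature with conic singularities on the sphere}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3349--3355.

\bibitem{HL}
R.~Harvey and H.~B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Ha}
M.~Haskins, \emph{Special Lagrangian cones}, Amer. J. Math. \textbf{126} (2004), 845--871.

\bibitem{HK}
M.~Haskins and N.~Kapouleas, \emph{Special Lagrangian cones with higher genus links}, Invent. Math. \textbf{167} (2007), 223--294.

\bibitem{HOP}
S.~Heller, C.~Ouyang and F.~Pedit, \emph{Embedded special Legendrian surfaces in $\bbS^5$}, arXiv:2604.21521 (2026).

\bibitem{JY}
A.~Jevnikar and W.~Yang, \emph{Analytic aspects of the Tzitz\'eica equation: blow-up analysis and existence results}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~43.

\bibitem{KPS}
H.~Karcher, U.~Pinkall and I.~Sterling, \emph{New minimal surfaces in $S^3$}, J. Differential Geom. \textbf{28} (1988), 169--185.

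\bibitem{La}
H.~B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{LS}
J.~Leray and J.~Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

\bibitem{MU}
S.~Montiel and F.~Urbano, \emph{A Willmore functional for compact surfaces in the complex projective plane}, J. Reine Angew. Math. \textbf{546} (2002), 139--154.

\bibitem{OS}
H.~Ohtsuka and T.~Suzuki, \emph{Mean field equation for the equilibrium turbulence and a related functional inequality}, Adv. Differential Equations \textbf{11} (2006), 281--304.

\bibitem{Ra}
T.~Rad\'o, \emph{On the problem of Plateau}, Springer, Berlin, 1933.

\bibitem{Wa}
S.~H. Wang, \emph{Compact special Legendrian surfaces in $S^5$}, arXiv:math/0211439 (2002).

\end{thebibliography}

\end{document}
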